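\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Variance Asymptotics for Lattice Points in Thin Annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that the variance of the number of integer points in a randomly translated thin convex annulus is asymptotic to its volume. It is enough that the width be bounded by some negative power of the radius.
\end{abstract}

\maketitle

The number of integer points in a large, thin, random annulus is expected to resemble a Poisson variable. For planar annuli of random shape this is a theorem of Y. G. Sinai \cite{Si}; see also \cite{M}. When the shape is fixed and only the position is random, a first test is whether the variance agrees with the mean. Z. Cheng, J. L. Lebowitz and P. Major \cite{CLM} verified this for planar annuli of fixed area generated by an oval. L. Parnovski and N. Sidorova \cite{PS} studied spherical annuli in every dimension, and found upper and lower bounds of the same order when the width decays like a power of the radius. L. Colzani, B. Gariboldi and G. Gigante \cite{CGG} proved the asymptotic formula for smooth, positively curved convex bodies in $\mathbb{R}^d$, when the radius $r$ and the width $t$ satisfy $t\le r^{-\alpha}$ with $\alpha>(d-1)/(d+1)$. T. Jiang \cite{J} adapted their method to certain bodies with flat points. Whether the restriction on $\alpha$ can be relaxed was left open in \cite{CGG}, and is still listed as open in the survey \cite[\S 4.2]{Schl}. Here we give a shorter and more elementary proof of the theorem of \cite{CGG}, which works for every $\alpha>0$.

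\begin{theorem}\label{T1}
Let $d\ge2$, and let $\Omega\subset\mathbb{R}^d$ be a convex body with the origin as an interior point, whose boundary is smooth and has positive Gaussian curvature at every point. Put $\Omega(r,t)=(r+t/2)\Omega\setminus(r-t/2)\Omega$. Given $\alpha>0$, there are constants $0<\beta<1$ and $C>0$ such that, whenever $r\ge1$ and $0<t\le r^{-\alpha}$,
\[
\left|\int_{\mathbb{T}^d}\Big|\sum_{n\in\mathbb{Z}^d}\chi_{\Omega(r,t)-x}(n)-|\Omega(r,t)|\Big|^2dx-|\Omega(r,t)|\right|\le C\,|\Omega(r,t)|\,(t/r)^{\beta}.
\]
\end{theorem}

Since $(t/r)^\beta\le t^\beta$, this contains \cite[Theorem 1]{CGG}. The assumption $d\ge2$ is tacit there, and it is necessary; see Remark \ref{R2}.

Write $A=\Omega(r,t)$, and let $V$ be the integral over $\mathbb{T}^d$ in the theorem, that is, the variance. The bounded periodic function $\sum_n\chi_A(n+x)$ has Fourier coefficients $\widehat\chi_A(n)$, and $\widehat\chi_A(0)=|A|$. The identities of Parseval and Plancherel therefore give
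\begin{equation}\label{PP}
V=\sum_{n\in\mathbb{Z}^d\setminus\{0\}}|\widehat\chi_A(n)|^2,\qquad |A|=\int_{\mathbb{R}^d}|\widehat\chi_A(\xi)|^2\,d\xi .
\end{equation}
The first formula goes back to D. Kendall \cite{K}. Our plan is to compare the series directly with the integral, one cube at a time, without evaluating either. Only frequencies of size about $1/t$ matter. On a suitable cube of such frequencies $\widehat\chi_A$ is a sum of two waves with almost constant amplitudes, and Weyl differencing shows that these waves are almost orthogonal on every translate of the lattice.

The description of $\widehat\chi_A$ by two waves, their relative phase $\zeta$, and the truncation of low and high frequencies are already in \cite{CGG}. That paper also needs a gradient estimate for the remainder in the stationary phase formula, and an explicit evaluation of the diagonal terms. For the cross terms it uses Poisson summation, the regularity of Minkowski sums, a second oscillatory integral estimate, and the lattice point theorem of Hlawka and Herz. None of these steps is needed here. Apart from \eqref{PP}, we quote only the following two textbook facts.

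Let $h(\xi)=\max_{y\in\Omega}y\cdot\xi$ be the support function of $\Omega$. For $\xi\ne0$, let $\sigma(\xi)$ be the boundary point with outer unit normal $\xi/|\xi|$, and let $K(\xi)$ be the Gaussian curvature there. First, the Gauss map is a diffeomorphism of $\partial\Omega$ onto the unit sphere, and $h$ is convex, homogeneous of degree one and smooth away from the origin, with $\nabla h=\sigma$. See \cite[\S 1.7 and \S 2.5]{Schn}. Second, with $e(s)=\exp(2\pi is)$, the stationary phase formula states that for a smooth function $g$ on $\partial\Omega$ and for $|\xi|\ge1$,
\begin{equation}\label{SP}
\int_{\partial\Omega}g(y)e(-y\cdot\xi)\,dS(y)=\sum_{\pm}\frac{g(\sigma(\pm\xi))\,e\big(\mp h(\pm\xi)\pm\frac{d-1}{8}\big)}{K(\pm\xi)^{1/2}\,|\xi|^{(d-1)/2}}+\mathcal{O}\big(|\xi|^{-(d+1)/2}\big).
\end{equation}
See \cite[Theorem 7.7.14]{Ho}; formulas of this kind are due to E. Hlawka \cite{Hl} and C. S. Herz \cite{He}.

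Throughout, $0<t\le1\le r$. The positive constants $c$ and $C$, and those implied by $\mathcal{O}$ and $\asymp$, depend only on $\Omega$, $\alpha$ and, where it occurs, the integer $k$. For instance, $|A|\asymp r^{d-1}t$ and $h(\xi)\asymp|\xi|$. There are four short lemmas.

\begin{lemma}\label{L1}
Put $m(\xi)=r^{(d-1)/2}\,t\,|\xi|^{-(d-1)/2}$. For $\xi\neq0$ one has
\[
\widehat\chi_A(\xi)=u(\xi)\,e(-rh(\xi))+v(\xi)\,e(rh(-\xi))+w(\xi),
\]
where $u$ and $v$ are smooth, and
\[
|u|+|v|\le\frac{Cm}{1+t|\xi|},\qquad |\nabla u|+|\nabla v|\le Cm\Big(t+\frac1{|\xi|}\Big),\qquad |w|\le\frac{Cm}{1+|\xi|}.
\]
In particular,
\begin{equation}\label{decay}
|\widehat\chi_A(\xi)|^2\le Cr^{d-1}\min\big\{t^2|\xi|^{1-d},\,|\xi|^{-1-d}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ be the outer unit normal, and let $d\mu=y\cdot\nu(y)\,dS(y)$ on $\partial\Omega$. The map $(s,y)\mapsto(r+s)y$ parametrizes the annulus, with volume element $(r+s)^{d-1}ds\,d\mu(y)$. Hence
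\[
\widehat\chi_A(\xi)=\int_{-t/2}^{t/2}(r+s)^{d-1}\,\widehat\mu\big((r+s)\xi\big)\,ds .
\]
By \eqref{SP}, there is a function $a$, smooth away from the origin and homogeneous of degree $-(d-1)/2$, such that
\[
\widehat\mu(\xi)=a(\xi)e(-h(\xi))+\overline{a(-\xi)}\,e(h(-\xi))+\mathcal{O}\big(|\xi|^{-(d-1)/2}(1+|\xi|)^{-1}\big).
\]
This also holds for $0<|\xi|<1$, because $\widehat\mu$ is bounded. Substitution gives the decomposition and the bound for $w$, with
\[
u(\xi)=a(\xi)\int_{-t/2}^{t/2}(r+s)^{(d-1)/2}e(-sh(\xi))\,ds,\qquad v(\xi)=\overline{u(-\xi)}.
\]
The last integral is $\mathcal{O}(r^{(d-1)/2}t)$, and an integration by parts shows that it is also $\mathcal{O}(r^{(d-1)/2}|\xi|^{-1})$. Its gradient is $\mathcal{O}(r^{(d-1)/2}t^2)$, since $\nabla h$ is bounded. The bounds for $u$ and $v$ follow by the homogeneity of $a$.
\end{proof}

The relative phase of the two waves is $r\zeta(\xi)$, where
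\[
\zeta(\xi)=h(\xi)+h(-\xi).
\]
The reason why every $\alpha>0$ is allowed is that $\zeta$ has, at each point, nonzero derivatives of every order $k\ge2$. Much finer properties of the higher derivatives of support functions were used in lattice point problems by W. M\"uller \cite{Mu} and J. Guo \cite{G}. The one we need is immediate.

\begin{lemma}\label{L2}
For every $k\ge2$ and $\xi\neq0$ one has $\max_{|\gamma|=k}|\partial^\gamma\zeta(\xi)|\asymp|\xi|^{1-k}$.
\end{lemma}

\begin{proof}
By homogeneity and the compactness of the sphere, it is enough to show that the derivatives of order $k$ have no common zero. The Hessian of $h$ is positive semidefinite by convexity. It is the differential of $\sigma$, so it has rank $d-1\ge1$. Thus the Hessian of $\zeta$ is a sum of two nonzero positive semidefinite matrices, which settles the case $k=2$. Euler's identity $\xi\cdot\nabla\partial^\gamma\zeta(\xi)=(1-|\gamma|)\,\partial^\gamma\zeta(\xi)$ gives the step from $k$ to $k+1$.
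\end{proof}

Next comes the easiest case of the inequality of H. Weyl \cite{W}, in which a leading coefficient is so small that no Diophantine approximation enters. We include his differencing argument.

\begin{lemma}\label{L3}
Let $k$ and $H$ be positive integers, and let $B\subset\mathbb{Z}^d$ be a product of $d$ sets, each made of at most $H$ consecutive integers. Let $P$ be a real polynomial of degree at most $k$, and let $\theta$ be one of the constants $\partial^\gamma P$ with $|\gamma|=k$. If $0<|\theta|H^{k-1}\le1/2$, then
\[
\Big|H^{-d}\sum_{n\in B}e(P(n))\Big|\le C\big(|\theta|H^k\big)^{-1/2^{k}}.
\]
\end{lemma}

\begin{proof}
Call the left side $S$, and write $\gamma=\gamma'+\mathbf{e}$ with $\mathbf{e}$ a coordinate unit vector. If $k=1$, summing a geometric progression in the direction $\mathbf{e}$ gives $S^2\le S\le(|\theta|H)^{-1}$. If $k\ge2$, the Cauchy--Schwarz inequality over the at most $H^{d-1}$ lines parallel to $\mathbf{e}$ that meet $B$ gives
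\[
S^2\le H^{-1}\sum_{|j|<H}\Big|H^{-d}\sum_{n\in B\cap(B-j\mathbf{e})}e\big(P(n+j\mathbf{e})-P(n)\big)\Big| .
\]
The new phase has degree at most $k-1$, and its derivative $\partial^{\gamma'}$ equals $j\theta$. For $j\ne0$ we have $0<|j\theta|H^{k-2}\le1/2$. By induction,
\[
S^2\le H^{-1}+CH^{-1}\sum_{j=1}^{H}\big(j|\theta|H^{k-1}\big)^{-1/2^{k-1}}\le C\big(|\theta|H^k\big)^{-1/2^{k-1}},
\]
where the term $H^{-1}$ is absorbed because $|\theta|H^k\le H$.
\end{proof}

As in the classical treatment of zeta sums \cite[Chapter V]{T}, one passes from a smooth phase to a polynomial by Taylor's formula. A \emph{cube of side $H$} will mean a translate of $[0,H)^d$. When $H$ is an integer, such a cube contains exactly $H^d$ points of every translate of $\mathbb{Z}^d$.

\begin{lemma}\label{L4}
For every $\alpha>0$ there is $0<\beta<1$ with the following property. Let $t\le r^{-\alpha}$, and put
\[
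\varepsilon=(t/r)^\beta,\qquad \Sigma=\{\xi\in\mathbb{R}^d:\ \varepsilon\le t|\xi|\le1/\varepsilon\}.
\]
Then there is a positive integer $H\le\varepsilon^3/t$ such that, for every cube $Q\subset\Sigma$ of side $H$ and every $y\in\mathbb{R}^d$,
\[
\Big|\sum_{\xi\in Q\cap(\mathbb{Z}^d+y)}e(r\zeta(\xi))\Big|\le C\varepsilon^2H^d .
\]
\end{lemma}

\begin{proof}
Fix an integer $k\ge2+2/\alpha$, and set
\[
\beta=\frac1{(2k+1)(k+2^{k+1})},\qquad \rho=(t/r)^{1/(2k+1)},\qquad H=\lfloor\rho^2/t\rfloor .
\]
Then $\rho=\varepsilon^k\delta$, where $\delta=\varepsilon^{2^{k+1}}$. From $t/r\ge t^{1+1/\alpha}$ and the choice of $k$ we get $t\le\rho^4$. Hence
\[
H\ge1,\qquad \rho^2/2\le tH\le\rho^2\le\varepsilon^3,\qquad H^{-1}\le2\rho^2 .
\]

Write $Q\cap(\mathbb{Z}^d+y)=z+B$, with $z\in Q$ and $B=\{0,\dots,H-1\}^d$. Let $P$ be the Taylor polynomial of order $k$ of $x\mapsto r\zeta(z+x)$ at the origin. By Lemma \ref{L2}, the derivatives of $\zeta$ of order $k+1$ are $\mathcal{O}((t/\varepsilon)^k)$ on $Q$. Since $r/t=\rho^{-2k-1}$, for $n\in B$ we have
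\[
|r\zeta(z+n)-P(n)|\le C(r/t)(tH)^{k+1}\varepsilon^{-k}\le C\rho\varepsilon^{-k}=C\delta .
\]
By the same lemma, some derivative $\theta=\partial^\gamma P=r\,\partial^\gamma\zeta(z)$ of order $k$ satisfies
\[
|\theta|H^k\asymp(r/t)(tH)^k(t|z|)^{1-k}\asymp\rho^{-1}(t|z|)^{1-k}.
\]
As $z\in\Sigma$, it follows that
\[
|\theta|H^k\ge c\rho^{-1}\varepsilon^k=c/\delta,\qquad |\theta|H^{k-1}\le C\rho^{-1}\varepsilon^{-k}\rho^2=C\delta .
\]
If this last bound exceeds $1/2$, then $\varepsilon\ge c$ and the conclusion is trivial. Otherwise Lemma \ref{L3} applies, and the sum is at most $CH^d(\delta+\delta^{1/2^k})\le C\varepsilon^2H^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\beta$, $\varepsilon$, $\Sigma$ and $H$ from Lemma \ref{L4}, and put $F=|\widehat\chi_A|^2$. We have to show that the series and the integral in \eqref{PP} differ by $\mathcal{O}(\varepsilon r^{d-1}t)$. By \eqref{decay} both are $\mathcal{O}(r^{d-1}t)$, so we may assume that $\varepsilon\le1/d$.

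Tile $\mathbb{R}^d$ with cubes of side $H$. Their diameter is at most $\sqrt d\,\varepsilon^3/t\le\varepsilon/t$. So a cube that is not contained in $\Sigma$ lies in $\{|\xi|\le2\varepsilon/t\}$ or in $\{|\xi|\ge1/(2\varepsilon t)\}$. By \eqref{decay}, the total contribution of these cubes, to the series as well as to the integral, is at most
\[
Cr^{d-1}\big(t^2\cdot\varepsilon/t+\varepsilon t\big)\le C\varepsilon r^{d-1}t .
\]

Now let $Q\subset\Sigma$ be one of the other cubes, and fix $z\in Q$. On $Q$ we have $m(\xi)\asymp m(z)$ and $1/|\xi|\le t/\varepsilon$. By Lemma \ref{L1}, the oscillations of $u$ and $v$ on $Q$, and the size of $w$ there, are all at most $Cm(z)Ht/\varepsilon\le C\varepsilon^2m(z)$. Since $|u(z)|+|v(z)|\le Cm(z)$, for $\xi\in Q$ we obtain
\[
F(\xi)=|u(z)|^2+|v(z)|^2+2\operatorname{Re}\Big(\overline{u(z)}\,v(z)\,e(r\zeta(\xi))\Big)+\mathcal{O}\big(\varepsilon^2m(z)^2\big).
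\]
Then Lemma \ref{L4} gives, uniformly in $y$,
\[
\sum_{\xi\in Q\cap(\mathbb{Z}^d+y)}F(\xi)=H^d\big(|u(z)|^2+|v(z)|^2\big)+\mathcal{O}\big(\varepsilon^2H^dm(z)^2\big).
\]
The main term does not depend on $y$. At $y=0$ the left side is the contribution of $Q$ to the series, while its average over $y\in[0,1)^d$ is the contribution of $Q$ to the integral. Therefore
\[
\Big|\sum_{n\in Q\cap\mathbb{Z}^d}F(n)-\int_QF(\xi)\,d\xi\Big|\le C\varepsilon^2\int_Qm(\xi)^2\,d\xi .
\]
The sum of these errors over all the cubes contained in $\Sigma$ is at most
\[
C\varepsilon^2r^{d-1}t^2\int_{\{|\xi|\le1/(\varepsilon t)\}}|\xi|^{1-d}\,d\xi\le C\varepsilon r^{d-1}t .\qedhere
\]
\end{proof}

Two comments on the hypotheses close the paper.

\begin{remark}\label{R1}
The condition $t\le r^{-\alpha}$ enters only through the choice of the order $k$ in Lemma \ref{L4}: wider annuli call for more differencing. It cannot be replaced by $t\to0$. For balls in dimension $d\equiv3\pmod 4$, the asymptotic formula fails along certain sequences of annuli whose widths tend to zero more slowly than every power of $1/r$. See \cite{PS} and \cite[Remark 1]{CGG}.
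\end{remark}

\begin{remark}\label{R2}
In dimension one $\zeta$ is linear on each half line, so Lemma \ref{L2} fails, and so does the theorem. If $\Omega=[-1,1]$ and $r$ is an integer, the annulus consists of two intervals of length $t$ that coincide modulo one, up to their endpoints. The number of integer points is then $2$ with probability $t$ and $0$ with probability $1-t$. Its mean is $2t$, but its variance is $4t-4t^2$.
\end{remark}

\end{document}
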